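\documentclass{llncs}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\rw}{\mathit{rw}}
\newcommand{\wsn}{\mathit{wsn}}
\newcommand{\md}{\mathit{mod}}
\newcommand{\MC}{\textnormal{MSO-MC}_{\varphi}}
\spnewtheorem{ourfact}{Fact}{\bfseries}{\itshape}

\begin{document}

\title{Well-Structured Modulators without Split Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A $k$-well-structured modulator to a graph class $\HH$ consists of at most $k$
disjoint split-modules, each of rank-width at most $k$, whose removal leaves a
graph in $\HH$. For classes with finitely many forbidden induced subgraphs,
the main results of Eiben, Ganian and Szeider state that such modulators can
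be found in FPT time, and that they serve MSO model checking as well as small
modulators do.

We give short proofs of both results. The proofs rest on one observation: two
split-modules of rank-width at most $k$ can be merged whenever the same edge
leaves both of them. Split decompositions are not needed, and neither is the
original assumption that the input graph has rank-width at least $k+2$. We
also show that the union lemma behind the original argument is false as
stated, so the new proof closes a gap.
\end{abstract}

\section{Introduction}

Many NP-hard graph problems become fixed parameter tractable (FPT) under one
of two kinds of parameters: a width measure such as
rank-width~\cite{OumSeymour06}, or the size of a modulator to a class $\HH$ on
which the problem is easy. Eiben, Ganian and Szeider~\cite{EGS} combined the
two in the \emph{well-structure number} $\wsn^\HH$. Here the modulator may be
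large, provided that it consists of a few pieces of small rank-width, each
attached to the rest of the graph by a split.

The central task is to find such a modulator, and all the algorithmic
applications in~\cite{EGS} depend on it. The approach taken there is to
partition the graph into maximal split-modules of rank-width at most $k$. The
existence of the partition is derived from Cunningham's theorem on crossing
splits through a chain of five lemmas. It is then computed by means of
graph-labeled trees and three further theorems, on the uniqueness, the
structure and the construction of split-trees. The follow-up
paper~\cite{EGSkernel} reuses this partition, and we know of no other
approach. This paper makes three contributions.\footnote{Statement numbers and
comments on~\cite{EGS} refer to its arXiv version. We have not compared it with
the text of the journal version.}

\begin{enumerate}[leftmargin=*]
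\item[1.] We give a short proof that well-structured modulators can be found in
FPT time~\cite[Theorem~7]{EGS}.
\end{enumerate}
Once an edge leaving a split-module is fixed, being a split-module is expressed
by a single identity. We use it to show that each directed edge leaves a unique
largest split-module of rank-width at most $k$, which can be computed by graph
search and rank-width tests. A shortest path then shows that the maximal
split-modules overlap very little, which is enough for branching. The only
outside results used are the submodularity of cut-rank and the algorithm for
testing rank-width. The proof, in Section~\ref{sec:finding}, applies to all
graphs, whereas the original statement requires rank-width at least $k+2$.

\begin{enumerate}[leftmargin=*]
\item[2.] We give a short proof of the meta-theorem for Monadic Second Order
(MSO) logic~\cite[Theorem~10]{EGS}.
\end{enumerate}
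As in~\cite{EGS}, each split-module is exchanged for a graph of constant size.
In Section~\ref{sec:mso} we exchange them one at a time. Correctness then comes
from a substitution in the formula, which replaces the notion of similarity and
its case analysis.

\begin{enumerate}[leftmargin=*]
\item[3.] We show that the partition used in~\cite{EGS} need not exist.
\end{enumerate}
Section~\ref{sec:wsm} contains a counterexample to Lemma~6 and Proposition~2
of~\cite{EGS}. Our proofs use no statement from that paper.

\paragraph{Earlier ideas.}
Fixing an edge across a split and propagating the forced vertices is the idea
of Cunningham's algorithm~\cite{Cunningham82}. Splits were studied through
distances from a root by Dahlhaus~\cite{Dahlhaus00} and by Charbit, de
Montgolfier and Raffinot~\cite{CMR12}. Gluing three rank-decompositions at a
leaf and replacing pieces by MSO representatives both appear in~\cite{EGS},
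which builds on~\cite{GSS13}. Branching on obstructions goes back to
Cai~\cite{Cai96} and is also used in~\cite{EGS}. The substitution argument is
the standard composition method~\cite{CMR00,Makowsky04}. The new steps are the
common-edge hypothesis in Lemma~\ref{lem:union} and the overlap bound of
Lemma~\ref{lem:three}, which together take the place of the partition.

\section{Preliminaries}\label{sec:prel}

\paragraph{Graphs.}
Throughout, $G=(V,E)$ is a simple undirected graph with $n\geq 1$ vertices. We
identify connected components with their vertex sets. We set $\alpha(x,y)=1$
if $x$ and $y$ are adjacent, and $\alpha(x,y)=0$ otherwise. For $A\subseteq V$,
the set $N(A)$ consists of the vertices outside $A$ with a neighbor in $A$.

We fix a finite set $\FF$ of nonempty graphs, the \emph{obstructions}, and an
integer $d\geq 1$ bounding their orders. The class $\HH$ consists of the graphs
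with no obstruction as an induced subgraph; it is closed under vertex deletion.
A \emph{modulator} is a set $X\subseteq V$ with $G-X\in\HH$, and $\md^\HH(G)$
is the least size of a modulator. An algorithm with parameter $k$ is \emph{FPT}
if it runs in time $f(k)\cdot n^{\bigoh(1)}$. The letter $f$ always stands for
some computable function.

\paragraph{Rank-width.}
The \emph{cut matrix} of $A\subseteq V$ is
$(\alpha(x,y))_{x\in A,\,y\in V\setminus A}$. Its rank over $\mathrm{GF}(2)$ is
the \emph{cut-rank} $\rho_G(A)$, or simply $\rho(A)$. Cut-rank is invariant
under complementing $A$, and it is submodular~\cite{OumSeymour06}, that is,
$\rho(A\cap B)+\rho(A\cup B)\leq\rho(A)+\rho(B)$. Applied to $A$ and
$V\setminus B$, this gives
\begin{equation}\label{eq:posi}
\rho(A\setminus B)+\rho(B\setminus A)\leq\rho(A)+\rho(B).
\end{equation}

A \emph{rank-decomposition} of $G$ is a tree with all degrees at most $3$ whose
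leaves are in bijection with $V$. The width of a tree edge is the cut-rank of
the set of leaves on either of its sides. The \emph{rank-width} $\rw(G)$ is the
least $k$ for which some rank-decomposition has all widths at most $k$; it is
$0$ for graphs with at most one vertex. Deleting vertices does not increase
rank-width.

\begin{ourfact}[\cite{HlinenyOum08}]\label{fact:rw}
Given $G$ and $k$, one can decide whether $\rw(G)\leq k$ in time
$f(k)\cdot n^3$.
\end{ourfact}

\paragraph{Splits.}
An \emph{exit} of $A\subseteq V$ is a pair $(a,b)$ of adjacent vertices with
$a\in A$ and $b\notin A$. The \emph{frontier} of $A$ is the set of vertices at
which its exits start. We have $\rho(A)\leq 1$ exactly when the frontier of $A$
is completely joined to $N(A)$, that is, when
\begin{equation}\label{eq:swap}
\text{$a$ is adjacent to $b'$ for any two exits $(a,b)$ and $(a',b')$ of $A$.}
\end{equation}
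Equivalently, a set $A$ with a given exit $(a,b)$ has $\rho(A)\leq 1$ if and
only if
\begin{equation}\label{eq:id}
\alpha(x,y)=\alpha(x,b)\cdot\alpha(a,y)
\qquad\text{for all $x\in A$ and $y\notin A$.}
\end{equation}
The \emph{split-modules} of $G$ are the sets of cut-rank at most $1$ that lie
within one component and, by the convention of~\cite{EGS}, the set $V$.

\paragraph{Monadic Second Order Logic on Graphs.}
MSO formulas are built from adjacency $E(x,y)$, equality and set membership,
using Boolean connectives and quantifiers over vertices and vertex sets. For a
fixed sentence $\varphi$, the problem $\MC$ is to decide whether
$G\models\varphi$. A \emph{colored graph} carries a fixed number of
distinguished vertex sets, which formulas may use as unary predicates. Two
colored graphs are \emph{$q$-equivalent}, written $\equiv_q$, if they satisfy
the same MSO sentences of quantifier depth at most $q$.

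\begin{ourfact}[{\cite[Chapter~7]{Libkin04}}]\label{fact:types}
Fix $q$ and the number of colors.
\begin{enumerate}
\item The relation $\equiv_q$ has finitely many classes, and each is defined by
an MSO sentence.
\item If $K\equiv_q K'$, then $K\sqcup L\equiv_q K'\sqcup L$ for every colored
graph $L$, where $\sqcup$ is disjoint union.
\end{enumerate}
\end{ourfact}
(For the second item, Duplicator wins the $q$-round MSO game by following a
winning strategy on $K$ and $K'$ and copying the moves on $L$.)

\begin{ourfact}[\cite{CMR00,GanianHlineny10}]\label{fact:mso}
For a fixed MSO sentence $\psi$, one can decide whether a colored graph $(G,S)$
satisfies $\psi$ in time $f(\rw(G))\cdot n^3$.
\end{ourfact}

\section{Well-Structured Modulators}\label{sec:wsm}

\begin{definition}[\cite{EGS}]
A \emph{$k$-well-structured modulator} of $G$ to $\HH$ is a family of at most
$k$ pairwise disjoint split-modules, each inducing a graph of rank-width at most
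$k$, whose union is a modulator. The least $k$ for which one exists is denoted
by $\wsn^\HH(G)$.
\end{definition}

Given $k$, we call a set $A\subseteq V$ \emph{good} if it lies within one
component, $\rho(A)\leq 1$, and $\rw(G[A])\leq k$. All singletons are good.

Let $G$ be connected with $\rw(G)\geq k+2$. Lemma~6 of~\cite{EGS} asserts that
the union of two intersecting good sets is then good, and Proposition~2
of~\cite{EGS} concludes that lying in a common good set is an equivalence
relation. The following example shows why we have to proceed differently.

\begin{proposition}\label{prop:example}
For $k=1$ there are connected graphs of arbitrarily large rank-width in which
lying in a common good set is not a transitive relation.
\end{proposition}

\begin{proof}
Take a connected graph $Q$ with $\rw(Q)\geq 3$ and a vertex $b$ of $Q$. Using
five new vertices, attach a cycle $b\,u_1u_2u_3u_4\,b$ and a pendant edge $bw$.
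The sets $\{u_1,u_2,u_3,u_4,w\}$ and $\{w,b\}$ have cut-rank $1$ and induce
graphs of rank-width $1$, so they are good.

Suppose that a good set $M$ contains both $u_1$ and $b$. In $C_5$, every set of
two or three vertices has cut-rank $2$, and $\rw(C_5)=2$. Hence $M$ misses
exactly one vertex of the cycle, and so it has an exit $(u_i,u_j)$. As $M$
contains $b$ but not all of $Q$, it also has an exit $(x,y)$ with $y$ in $Q-b$.
But $u_i$ is not adjacent to $y$, contrary to~\eqref{eq:swap}.
\qed
\end{proof}

\section{Finding Well-Structured Modulators}\label{sec:finding}

This section proves Theorem~7 of~\cite{EGS}, without its hypothesis
$\rw(G)\geq k+2$.

\begin{theorem}\label{thm:find}
Let $\HH$ be a graph class with a finite obstruction set. Given any graph $G$
and an integer $k\geq 0$, one can in time $f(k)\cdot n^{\bigoh(1)}$ find a
$k$-well-structured modulator of $G$ to $\HH$ or determine that there is none.
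\end{theorem}

A common vertex is not enough to merge two good sets, but a common exit is.

\begin{lemma}\label{lem:union}
If two good sets $A$ and $B$ have a common exit $(a,b)$, then $A\cup B$ is good.
\end{lemma}

\begin{proof}
Both sets lie in the component of $a$. Since~\eqref{eq:id} holds for $A$ and for
$B$, it holds for $A\cup B$ and for $A\cap B$. In particular
$\rho(A\cup B)\leq 1$, and it remains to bound the rank-width.

We may assume that $A\setminus B$ and $B\setminus A$ are nonempty. Choose a
vertex $s$ in their union, adjacent to $a$ if possible. Let $(X,z)$ be any of
the three pairs
\[
(A\setminus B,\;a),\qquad (B\setminus A,\;a),\qquad (A\cap B,\;s).
\]
We claim that
\begin{itemize}[leftmargin=2.5em]
\item[$(*)$] each vertex of $(A\cup B)\setminus X$ has either no neighbor in $X$
or the same neighbors in $X$ as $z$.
\end{itemize}
For the first pair this follows from~\eqref{eq:id} for $B$, and for the second
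from~\eqref{eq:id} for $A$. For the third, \eqref{eq:id} for $A\cap B$ says that
an outside vertex has the same neighbors in $A\cap B$ as $b$ if it is adjacent
to $a$, and none otherwise. So $(*)$ holds by the choice of $s$.

Each set $X\cup\{z\}$ is contained in $A$ or in $B$, so $G[X\cup\{z\}]$ has a
rank-decomposition of width at most $k$. Take these three trees and merge their
three leaves $z$ into one internal node. The result is a rank-decomposition of
$G[A\cup B]$. Each of its edges comes from one of the three trees and cuts off
the same set $Y\subseteq X$ as it did there. By $(*)$, the cut matrix of $Y$ has
gained only zero columns and copies of the column of $z$, so its rank is still
at most $k$.
\qed
\end{proof}

Let $\MM$ be the family of inclusion-maximal good sets. Its members can now be
computed one exit at a time.

\begin{lemma}\label{lem:list}
The family $\MM$ has at most $n^2$ members and can be computed in time
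$f(k)\cdot n^6$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be adjacent vertices of a component $C$. By
Lemma~\ref{lem:union}, the union $M_{ab}$ of all good sets with exit $(a,b)$ is
good. To compute it, form the digraph on $C$ with an arc $x\to y$ whenever
$\alpha(x,y)\neq\alpha(x,b)\cdot\alpha(a,y)$. By~\eqref{eq:id}, a subset of $C$
with exit $(a,b)$ is a split-module if and only if no arc leaves it. No arc
enters $b$. So for $v\in C\setminus\{b\}$, the set $R_v$ of vertices reachable
from $\{a,v\}$ is the smallest split-module that contains $v$ and has exit
$(a,b)$. Therefore $v\in M_{ab}$ if and only if $\rw(G[R_v])\leq k$, which we
test by Fact~\ref{fact:rw}.

A member of $\MM$ with an exit $(a,b)$ equals $M_{ab}$, and a member with no exit
is a component. Hence $\MM$ consists of the maximal sets among the $M_{ab}$ and
the components of rank-width at most $k$. There are at most $n^2$ candidates, and
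at most $n^3$ rank-width tests are made.
\qed
\end{proof}

The members of $\MM$ may overlap, but only in a limited way.

\begin{lemma}\label{lem:three}
Any three distinct members of $\MM$ with a common vertex $v$ cover the component
of $v$.
\end{lemma}

\begin{proof}
Suppose that all three miss a vertex $r$ of this component, and let $\ell(x)$ be
the distance from $x$ to $r$. Fix a shortest path from $v$ to $r$. Traversed from
$v$, it contains an exit of each of the three sets. These three exits are
distinct, by Lemma~\ref{lem:union} and maximality. Let the first be the exit
$(a,b)$ of the set $A$, and the last the exit $(a',b')$ of the set $B$. Then
$\ell(a)>\ell(b)\geq\ell(b')+2$.

For any $x\in A$, take a shortest path from $x$ to $r$, and let $(x',y)$ be the
first exit of $A$ on it. By~\eqref{eq:swap}, $x'$ is adjacent to $b$, and $a$ is
adjacent to $y$. The former shows that $G[A\cup\{b\}]$ is connected. The latter
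shows that $\ell(x)\geq\ell(y)+1\geq\ell(a)$.

Thus every vertex of $A\cup\{b\}$ is at distance at least $\ell(b')+2$ from $r$,
and so is not adjacent to $b'$. By~\eqref{eq:swap}, no exit of $B$ starts in
$A\cup\{b\}$. Since $A\cup\{b\}$ is connected and contains $v\in B$, it is
contained in $B$. This contradicts the maximality of $A$.
\qed
\end{proof}

So a vertex lies in at most two members of $\MM$, unless three members cover its
component. In such a component there are only polynomially many choices worth
making, and we can keep a constant number of them. Call a family of at most $k$
good sets, not necessarily disjoint, a \emph{solution} if its union is a
modulator.

\begin{lemma}\label{lem:prune}
There is a constant $c$, depending only on $d$, such that from $\MM$ one can
compute in polynomial time a family $\MM'\subseteq\MM$ with the following
properties: each vertex lies in at most $c$ members of $\MM'$, and if there is a
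solution, then there is one contained in $\MM'$.
\end{lemma}

\begin{proof}
The \emph{profile} of a graph is the set of its induced subgraphs on at most $d$
vertices, up to isomorphism. The profile determines membership in $\HH$, and the
profile of a disjoint union is determined by the profiles of its parts. Let $c$
be three times the number of profiles.

Consider a component $C$. If $C$ cannot be covered by at most three members of
$\MM$, keep all members inside $C$; by Lemma~\ref{lem:three}, each vertex lies in
at most two of them. Otherwise, group the families $\XX$ of at most three members
inside $C$ by the profile of $G[C\setminus\bigcup\XX]$. Select a smallest family
from each group, and keep only the members of the selected families. These are
at most $c$ sets.

Given a solution, enlarge its sets to members of $\MM$. In each component $C$ of
the second kind we may assume that it uses at most three sets, since three
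suffice to delete all of $C$. Replace them by the selected family of their group.
This neither increases the number of sets nor changes the profile of the
remaining graph.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:find}]
If $k=0$, test whether $G\in\HH$. If $k\geq 1$ and $\rw(G)\leq k$, output
$\{V\}$. In the remaining case, every split-module of rank-width at most $k$ is
good, so the $k$-well-structured modulators are exactly the solutions with
pairwise disjoint members.

Compute $\MM'$ by Lemmas~\ref{lem:list} and~\ref{lem:prune}, and search for a
solution $\XX\subseteq\MM'$, starting from $\XX=\emptyset$. If
$G-\bigcup\XX\in\HH$, stop. Otherwise find an induced obstruction $D$ in
$G-\bigcup\XX$ and, provided that $|\XX|<k$, branch by adding to $\XX$ one of the
at most $cd$ members of $\MM'$ that meet $D$. Every solution in $\MM'$ that
extends $\XX$ contains one of these members. So the search finds a solution if
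there is one, and it takes time $(cd)^k\cdot n^{\bigoh(1)}$. If it fails, there
is no $k$-well-structured modulator.

It remains to make the members of a solution disjoint. If two of them, $A$ and
$B$, intersect, then by~\eqref{eq:posi} we may name them so that
$\rho(A\setminus B)\leq 1$. Then $A\setminus B$ is good. Replacing $A$ by
$A\setminus B$ preserves the union and decreases the sum of the sizes, so after
at most $kn$ such steps the members are disjoint.
\qed
\end{proof}

\section{MSO Model Checking with Well-Structured Modulators}\label{sec:mso}

We now turn to the meta-theorem, Theorem~10 of~\cite{EGS}.

\begin{theorem}\label{thm:use}
Let $\varphi$ be an MSO sentence and $\HH$ a graph class with a finite
obstruction set. If $\MC$ is FPT parameterized by $\md^\HH$, then it is FPT
parameterized by $\wsn^\HH$.
\end{theorem}

Let $X\subseteq V$ and let $(R,S')$ be a colored graph. To \emph{replace $X$ by
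$(R,S')$} means to take the disjoint union of $R$ and $G-X$ and to add all edges
between $S'$ and $N(X)$.

\begin{lemma}\label{lem:replace}
Let $q$ be the quantifier depth of $\varphi$, and let $X$ be a set with
$\rho_G(X)\leq 1$ and frontier $S$. Let $G'$ arise from $G$ by replacing $X$ by
some $(R,S')\equiv_q(G[X],S)$. Then
\begin{enumerate}
\item $G\models\varphi$ if and only if $G'\models\varphi$, and
\item $G'[Y]=G[Y]$ and $\rho_{G'}(Y)\leq\rho_G(Y)$ for every
$Y\subseteq V\setminus X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use two colors $P_1,P_2$, and obtain $\varphi^*$ from $\varphi$ by substituting
\[
E(x,y)\vee\big(P_1(x)\wedge P_2(y)\big)\vee\big(P_2(x)\wedge P_1(y)\big)
\]
for each atom $E(x,y)$. The quantifier depth is still $q$. Let
$L=(G-X,\emptyset,N(X))$. The edges of $G$ leaving $X$ are exactly the pairs
between $S$ and $N(X)$, so
\begin{align*}
G\models\varphi&\iff (G[X],S,\emptyset)\sqcup L\models\varphi^*,\\
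G'\models\varphi&\iff (R,S',\emptyset)\sqcup L\models\varphi^*.
\end{align*}
The right-hand sides are equivalent by Fact~\ref{fact:types}, which proves the
first claim.

For the second, $G-X$ is unchanged. A new vertex has either no neighbor in
$V\setminus X$ or the same neighbors there as a vertex of $S$ had. So every
nonzero column of the cut matrix of $Y$ in $G'$ also occurs in its cut matrix
in $G$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:use}]
For each $\equiv_q$-class of graphs with one color, fix a member and a defining
sentence. By Fact~\ref{fact:types} this is a finite table, and it depends only on
$\varphi$. Let $t$ be the largest order of a graph in the table.

Run the algorithm of Theorem~\ref{thm:find} for $k=0,1,2,\dots$ until it returns
a $k$-well-structured modulator $\XX$; then $k=\wsn^\HH(G)$. Process the sets
$X\in\XX$ in turn. Let $S$ be the frontier of $X$ in the current graph, find the
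class of $(G[X],S)$ by Fact~\ref{fact:mso}, and replace $X$ by the member of that
class in the table. By Lemma~\ref{lem:replace}, the truth of $\varphi$ is
preserved, and the unprocessed sets still have cut-rank at most $1$ and
rank-width at most $k$. Hence all the replacements are valid and take FPT time.

The final graph $G'$ has at most $tk$ new vertices, and deleting them leaves
$G-\bigcup\XX\in\HH$. Thus $\md^\HH(G')\leq tk$, and the assumed algorithm decides
whether $G'\models\varphi$ in time $f(k)\cdot n^{\bigoh(1)}$.
\qed
\end{proof}

\section{Conclusion}

Well-structured modulators can be found (Theorem~\ref{thm:find}) and used for MSO
model checking (Theorem~\ref{thm:use}) without the theory of split
decompositions. The algorithms of~\cite{EGS} for \textsc{Minimum Vertex Cover}
and \textsc{Maximum Clique} use only the modulator and not the partition. With
Theorem~\ref{thm:find} supplying the modulator, they are unaffected by
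Proposition~\ref{prop:example}.

We end with two remarks. First, since Theorem~\ref{thm:find} makes no assumption
on the rank-width of the input, it computes $\wsn^\HH(G)$ exactly for every graph.
Second, its proof never uses that the number of split-modules and their
rank-width have the same bound. It therefore also finds the modulators
of~\cite{EGSkernel}, where these two bounds are separate, in FPT time with both
as parameters.

\begin{thebibliography}{13}

\bibitem{Cai96}
L.~Cai.
Fixed-parameter tractability of graph modification problems for hereditary
properties.
\emph{Inf. Process. Lett.}, 58(4):171--176, 1996.

\bibitem{CMR12}
P.~Charbit, F.~de~Montgolfier, and M.~Raffinot.
Linear time split decomposition revisited.
\emph{SIAM J. Discrete Math.}, 26(2):499--514, 2012. arXiv:0902.1700.

\bibitem{CMR00}
B.~Courcelle, J.~A. Makowsky, and U.~Rotics.
Linear time solvable optimization problems on graphs of bounded clique-width.
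\emph{Theory Comput. Syst.}, 33(2):125--150, 2000.

\bibitem{Cunningham82}
W.~H. Cunningham.
Decomposition of directed graphs.
\emph{SIAM J. Algebraic Discrete Methods}, 3(2):214--228, 1982.

\bibitem{Dahlhaus00}
E.~Dahlhaus.
Parallel algorithms for hierarchical clustering and applications to split
decomposition and parity graph recognition.
\emph{J. Algorithms}, 36(2):205--240, 2000.

\bibitem{EGSkernel}
E.~Eiben, R.~Ganian, and S.~Szeider.
Meta-kernelization using well-structured modulators.
In \emph{Proc. IPEC}, 2015. arXiv:1507.05544.

\bibitem{EGS}
E.~Eiben, R.~Ganian, and S.~Szeider.
Solving problems on graphs of high rank-width.
arXiv:1507.05463, 2015. Journal version: \emph{Algorithmica}, 80:742--771, 2018.

\bibitem{GanianHlineny10}
R.~Ganian and P.~Hlin\v{e}n\'{y}.
On parse trees and Myhill--Nerode-type tools for handling graphs of bounded
rank-width.
\emph{Discrete Appl. Math.}, 158(7):851--867, 2010.

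\bibitem{GSS13}
R.~Ganian, F.~Slivovsky, and S.~Szeider.
Meta-kernelization with structural parameters.
In \emph{Proc. MFCS}, 2013.

\bibitem{HlinenyOum08}
P.~Hlin\v{e}n\'{y} and S.~Oum.
Finding branch-decompositions and rank-decompositions.
\emph{SIAM J. Comput.}, 38(3):1012--1032, 2008.

\bibitem{Libkin04}
L.~Libkin.
\emph{Elements of Finite Model Theory}.
Springer, 2004.

\bibitem{Makowsky04}
J.~A. Makowsky.
Algorithmic uses of the Feferman--Vaught theorem.
\emph{Ann. Pure Appl. Logic}, 126(1--3):159--213, 2004.

\bibitem{OumSeymour06}
S.~Oum and P.~Seymour.
Approximating clique-width and branch-width.
\emph{J. Combin. Theory Ser. B}, 96(4):514--528, 2006.

\end{thebibliography}

\end{document}
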